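\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\VCtd}{VC/\textsf{dist-to}-$(\td\le c)$}
\newcommand{\VCp}{VC/\textsf{dist-to}-paths}

\title{A short proof of subexponential algorithms for\\ structural parameterizations of Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bougeret, Bravo and Gon\c{c}alves recently gave two algorithms for Vertex Cover that are subexponential in the size of a given modulator $X$, one for modulators to paths and one for modulators to constant treedepth. Each works on the graph classes satisfying a set of abstract conditions. They applied the first to $s$-string and pseudo-disk graphs, and the second to string graphs.

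We give a single short proof of these results. Our algorithm applies one branching procedure twice and then runs dynamic programming on a tree decomposition. For both kinds of modulator it takes time $2^{O(|X|^{3/4}\log|X|)}n^{O(1)}$ on every class excluding an induced minor, and we show that either set of conditions forces such an exclusion. This also answers their question about modulators to paths in arbitrary string graphs.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

\paragraph{Parameterizing by a modulator.}
We study Vertex Cover (VC) when the $n$-vertex input graph $G$ comes with a set $X\subseteq V(G)$, the \emph{modulator}, whose removal leaves a simple graph. In \VCp, the graph $G-X$ is a disjoint union of paths. In \VCtd, it has treedepth at most a constant $c$. The parameter is $|X|$, which can be far smaller than the solution size. Trying all subsets of $X$ takes time $2^{|X|}n^{O(1)}$, and the aim is to lower the exponent to $|X|^{1-\eps}$. Bougeret, Bravo and Gon\c{c}alves~\cite{BBG} achieved this on the following classes.

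\begin{definition}[\cite{BBG}]\label{def:compliant}
A class $\G$ has \emph{modulator-bounded treewidth}, with constants $\eps_r,\eps_E,\eps_\Delta>0$, if
\begin{equation}\label{eq:mbt}
\tw(G)=O\bigl(\tw(G-X)+|E(G[X])|^{\eps_E}+|X|^{1-\eps_\Delta}\Delta^{\eps_\Delta}\bigr)
\end{equation}
whenever $G\in\G$, $X\subseteq V(G)$, and $\Delta\le |X|^{\eps_r}$ bounds both the maximum degree of $G[X]$ and the number of neighbors of each component of $G-X$.

A hereditary class with this property is \emph{PATH-Mod compliant} if there is also a polynomial $p$ such that, for all $G\in\G$, $X$ and $d$, the components of $G-X$ with at most $d$ neighbors have at most $p(\Delta(G[X]),d)\,|X|$ distinct neighborhoods. It is \emph{TD-Mod compliant} if it instead satisfies a certain bound on the number of components with many neighbors. We never use this last bound, so we do not restate it.
\end{definition}

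\begin{theorem}[\cite{BBG}]\label{thm:BBG}
Each of the following can be solved in time $2^{O(|X|^{1-\eps^\star}\log|X|)}n^{O(1)}$ for a constant $\eps^\star>0$:
\begin{enumerate}
\item[(a)] \VCtd{} on every TD-Mod compliant class;
\item[(b)] \VCp{} on every PATH-Mod compliant class;
\item[(c)] \VCtd{} on string graphs, and \VCp{} on $s$-string graphs and on pseudo-disk graphs.
\end{enumerate}
\end{theorem}

The values of $\eps^\star$ in~\cite{BBG} are at most $1/6$ in (a) and (c). For paths in (c) they are $1/67$ and $1/57$, respectively. In (b), for $p(y,z)=O((yz)^\lambda)$ and in the range $\eps_E<1$, $\eps_\Delta\le1$ where the formula is derived, the value is
\begin{equation}\label{eq:star}
\eps^\star=\min\Bigl(\frac{\eps_r}{\eps_r+1},\ \frac{1-\eps_E}{(2\lambda+5)\eps_E+1},\ \frac{\eps_\Delta}{2(\lambda+2)(1-\eps_\Delta)+\eps_\Delta+1}\Bigr).
\end{equation}
The original proof treats the two problems separately. For treedepth it uses a polynomial kernel, a recursion with growing thresholds, and a topological count of tripods. For paths it uses two decompositions into subpaths, a theory of conflicts, and two further branching rules.

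\paragraph{Excluding an induced minor.}
String graphs exclude a fixed induced minor. For such classes, Korhonen and Lokshtanov~\cite{KL} solve VC in time $2^{O(n^{2/3}\log n)}$ by means of a separator theorem. Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ} recently obtained time $2^{\widetilde O(k^{2/3})}n^{O(1)}$ for many deletion problems, where $k$ is the solution size. Their branching relies on the solution being small, so it does not yield Theorem~\ref{thm:BBG}, but we use their structural result on torsos.

\paragraph{Our results.}
We derive Theorem~\ref{thm:BBG} from two statements.

\begin{theorem}\label{thm:main}
For every fixed graph $H$ and integer $c$, both \VCp{} and \VCtd{} can be solved deterministically in time $2^{O(|X|^{3/4}\log|X|)}n^{O(1)}$ on $H$-induced-minor-free graphs.
\end{theorem}

\begin{proposition}\label{prop:classes}
Every hereditary class with modulator-bounded treewidth excludes some graph as an induced minor.
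\end{proposition}

Together they give all three parts of Theorem~\ref{thm:BBG} with any $\eps^\star\le1/4$. One more paragraph recovers~\eqref{eq:star} when that value exceeds $1/4$. Theorem~\ref{thm:main} also covers \VCp{} on all string graphs, which was left open in~\cite{BBG}.

The proof uses no kernel, no geometric representation and no lemma of~\cite{BBG}. In particular, it bypasses their proofs that the geometric classes are compliant. Its one deep ingredient is the separator theorem, whose string-graph case is also used in~\cite{BBG}. We do not revisit their separate dichotomy for $ASQGM(\omega)$ classes.

\subsection{Organisation of the paper}
Section~\ref{sec:tech} describes the ideas and their origins. Section~\ref{sec:prelim} lists the results we quote and gives the branching procedure. Section~\ref{sec:algo} proves Theorem~\ref{thm:main}, except for the lemma on torsos. Section~\ref{sec:graph} proves that lemma and Proposition~\ref{prop:classes}, and deduces Theorem~\ref{thm:BBG}.

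\section{Algorithmic techniques}\label{sec:tech}

As in~\cite{BBG}, we branch until the treewidth is sublinear in $|X|$.

\subsection{Branching on popular vertices}
The obstacles are the pieces of $G-X$ with more than $t$ neighbors in $X$. Instead of branching on such a piece, we branch on a vertex $v\in X$ adjacent to many of them. Putting $v$ in the independent set deletes $N(v)$, and so destroys \emph{every} piece adjacent to $v$. Some $v$ is adjacent to a $t/|X|$ fraction of the pieces, so this can happen only rarely along a branch. If all subpaths count as pieces, no long path needs to be analysed at all. To make the bound independent of $n$, we count the neighborhoods of the pieces rather than the pieces themselves.

This is the counting argument of Kleitman and Winston~\cite{KW}. Branching on a vertex that hits many induced paths appears in the algorithm of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR} for $P_t$-free graphs, which builds on Gartland and Lokshtanov~\cite{GL}. Counting neighborhoods to avoid a dependence on $n$ is already done in~\cite{BBG}.

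\subsection{Bounding the treewidth}
A component with few neighbors can be removed after making its neighborhood a clique. The result stays sparse and induced-minor-free. This fact and its proof are due to~\cite{LPSXZ}, and the sampling involved is that of Clarkson and Shor~\cite{CS}. We include the proof for completeness.

For paths, one such step leaves only $X$, and the separator theorem applies. For treedepth $c$ we take $c$ steps, each removing the leaves of the decomposition. The few leaves of high degree are moved into the modulator instead. Gajarsk\'y et al.~\cite{Gaj} enlarge treedepth modulators in a similar spirit in classes of bounded expansion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
A minimum vertex cover of $G$ has size $n-\alpha(G)$, so we compute the independence number $\alpha(G)$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. For $P\subseteq V(G)$, we write $N(P)$ for the set of vertices outside $P$ with a neighbor in $P$, and call $N(P)\cap X$ the \emph{trace} of $P$.

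A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. It then has at most $dn$ edges, and an orientation with all outdegrees at most $d$. A \emph{treedepth decomposition} of $G$ is a rooted forest on $V(G)$ in which each edge of $G$ joins a vertex to one of its ancestors. The least depth of such a forest, counted in vertices, is $\td(G)$.

\subsection{Graph classes}
A graph $F$ is an \emph{induced minor} of $G$ if it has a \emph{model} in $G$: disjoint connected sets $B_a$, $a\in V(F)$, such that an edge joins $B_a$ and $B_b$ exactly when $ab\in E(F)$. Let $F^\bullet$ be $F$ with every edge subdivided once. Let $\G_h$ be the class of graphs without $K_h^\bullet$ as an induced minor.

If $F$ has at most $h$ vertices, then $F$ and $F^\bullet$ are induced minors of $K_h^\bullet$. Hence every class excluding an induced minor lies in some $\G_h$. If $F$ has a $K_h$ minor, then $K_h^\bullet$ is an induced minor of $F^\bullet$, because an edge of $F$ can be removed by deleting its subdivision vertex.

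String graphs, which include $s$-string and pseudo-disk graphs, lie in $\G_5$: they are closed under induced minors, and $K_5^\bullet$ is not a string graph~\cite{EET}. Hidden constants may depend on $h$, on $c$, and on the class under consideration.

\subsection{Known results}
We use the following.
\begin{enumerate}
\item[(K1)] Every $n$-vertex $m$-edge graph in $\G_h$ has a set of $O(1+\sqrt m)$ vertices whose removal leaves components with at most $2n/3$ vertices. This was stated in~\cite{Lee} for string graphs and in~\cite{KL} in general. A flaw in the original proofs is repaired in~\cite{DRSW}.
\item[(K2)] There is $\mu=\mu(h)$ such that every $n$-vertex graph with no $K_h$ minor has at most $\mu n$ edges~\cite{Mader}.
\item[(K3)] A family of subsets of an $m$-set that shatters no set of size $h$ has at most $(m+1)^h$ members~\cite{Sauer,Shelah}.
\item[(K4)] One can compute $\alpha(G)$ in time $2^{O(\tw(G))}n^{O(1)}$, without being given a decomposition~\cite[Chapter~7]{book}.
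\item[(K5)] There are arbitrarily large cubic graphs whose treewidth is linear in their order, namely cubic expanders~\cite{GM}.
\end{enumerate}
For $d\ge1$, put the separator from (K1) in every bag and recurse on the components. The separator sizes are bounded by a geometric series, so
\begin{equation}\label{eq:sep}
\tw(G)=O(\sqrt{dn})\quad\text{for every $d$-degenerate $n$-vertex graph } G\in\G_h.
\end{equation}

\subsection{The branching procedure}
The following lemma holds in all graphs.

\begin{lemma}\label{lem:branch}
Let $X\subseteq V(G)$ with $|X|\le x$, and let $t\ge1$. Let $\cP$ be a family of $n^{O(1)}$ subsets of $V(G)$ having at most $N\ge1$ distinct traces. In time $|\I|\,n^{O(1)}$ one can compute a list $\I$ of pairs $(G',a)$, where $G'$ is an induced subgraph of $G$, such that:
\begin{enumerate}
\item[(i)] $\alpha(G)=\max\{a+\alpha(G') : (G',a)\in\I\}$;
\item[(ii)] for each $(G',a)\in\I$, every $P\in\cP$ contained in $V(G')$ has at most $t$ neighbors in $X\cap V(G')$;
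\item[(iii)] $|\I|\le(x+1)^{1+(x/t)\ln N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Traces are always taken in the original graph $G$. Call a trace $A$ \emph{heavy} in $G'$ if $|A\cap V(G')|>t$ and $A$ is the trace of some $P\in\cP$ contained in $V(G')$.

Start from $(G,0)$. At a pair $(G',a)$ with no heavy trace, output the pair. Otherwise, choose $v\in X\cap V(G')$ lying in the most heavy traces, and recurse on
\[
(G'-v,\ a)\quad\text{(\emph{discard} $v$)}\qquad\text{and}\qquad(G'-N[v],\ a+1)\quad\text{(\emph{take} $v$)}.
\]
Properties (i) and (ii) are immediate.

Deleting vertices never creates a heavy trace. By double counting, $v$ lies in at least a $t/x$ fraction of the heavy traces. None of these remains heavy when $v$ is taken, since every set whose trace contains $v$ loses a vertex. So just before the $r$-th vertex is taken on a branch, the number of heavy traces is at least $1$ and at most $Ne^{-(r-1)t/x}$. Thus $r\le1+(x/t)\ln N$. A leaf of the recursion is determined by the set of vertices taken on the way to it, which gives (iii). The recursion tree is binary and each node takes polynomial time.
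\end{proof}

\section{Subexponential algorithm for both parameterizations}\label{sec:algo}

\subsection{Algorithm definition}
The \emph{probes} of an instance $(G,X)$ are the subpaths of $G-X$ in the case of \VCp, and the single vertices of $G-X$ in the case of \VCtd. There are at most $n^2$ probes. Let $x=|X|$. We may assume $x\ge2$, as otherwise $G$ has bounded treewidth. Set
\[
s=\lceil x^{1/4}\log x\rceil\qquad\text{and}\qquad t=s^2.
\]
\begin{enumerate}
\item Apply Lemma~\ref{lem:branch} to $G$, with threshold $s$ and the family of singletons of $X$.
\item For each resulting pair $(G_1,a_1)$, apply Lemma~\ref{lem:branch} to $G_1$, with threshold $t$ and the family of probes of $(G_1,X\cap V(G_1))$.
\item For each resulting pair $(G_2,a_2)$, compute $\alpha(G_2)$ by (K4). Return the largest value of $a_1+a_2+\alpha(G_2)$.
\end{enumerate}
By Lemma~\ref{lem:branch}(i), the output is $\alpha(G)$. It remains to bound the number of traces in Step~2 and the treewidth in Step~3.

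\subsection{Bounding the number of traces}

\begin{lemma}\label{lem:vc}
Let $G\in\G_h$, $|X|\le x$ and $\Delta(G[X])\le s$. Every family of pairwise anticomplete probes has at most $(x+1)^{h(s+1)}$ distinct traces.
\end{lemma}

\begin{proof}
Partition $X$ into $s+1$ independent sets, and let $I$ be one of them. Suppose that the traces shatter a set $J\subseteq I$ of size $h$. Then each pair in $J$ is the exact neighborhood in $J$ of some probe of the family. These probes and the vertices of $J$ form a model of $K_h^\bullet$, which is impossible. By (K3), the traces have at most $(x+1)^h$ distinct intersections with $I$. A trace is determined by its intersections with the $s+1$ parts.
\end{proof}

\begin{lemma}\label{lem:all}
Let $|X|\le x$. If every family of pairwise anticomplete probes has at most $M$ distinct traces, then the family of all probes has $O((x+1)^2M)$ distinct traces.
\end{lemma}

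\begin{proof}
If $\td(G-X)\le c$, then $G-X$ splits into $c$ independent sets, so there are at most $cM$ traces.

For paths, list the vertices of $G-X$ path after path, so that subpaths are intervals. The subpaths through a fixed vertex have at most $(x+1)^2$ traces, because the traces of their left parts form a chain of subsets of $X$, as do those of their right parts.

Keep one subpath for each trace. Repeatedly select a remaining subpath whose last vertex $u$ comes earliest, and remove all subpaths containing $u$ or the next vertex in the list. The selected subpaths are pairwise anticomplete and have distinct traces, so there are at most $M$ rounds. Each round removes at most $2(x+1)^2$ subpaths.
\end{proof}

\subsection{Bounding the treewidth}
For $Y\subseteq V(G)$, the \emph{torso} of $G$ on $Y$ is obtained from $G[Y]$ by making $N(C)$ a clique for every component $C$ of $G-Y$. The next lemma is proved in Section~\ref{sec:torso}.

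\begin{lemma}[see \cite{LPSXZ}]\label{lem:torso}
Let $G\in\G_h$, $Y\subseteq V(G)$ and $d\ge1$. Suppose that $G[Y]$ is $d$-degenerate and that every component of $G-Y$ has at most $d$ neighbors. Then the torso $T$ of $G$ on $Y$ belongs to $\G_h$ and is $O(d)$-degenerate, and
\[
\tw(G)\le\max\{\tw(T),\ d+\tw(G-Y)\}.
\]
\end{lemma}

\begin{lemma}\label{lem:td}
If $G\in\G_h$ is $d$-degenerate, $d\ge1$, and $\td(G-X)\le c$, then $\tw(G)=O(\sqrt{d|X|}+d)$.
\end{lemma}

\begin{proof}
We use induction on $c$. The case $c=0$ is~\eqref{eq:sep}. For $c\ge1$, take a treedepth decomposition $D$ of $G-X$ of depth at most $c$. Let $L^+$ be the set of its leaves with more than $2d$ neighbors in $X$, and let $L^-$ be the set of its other leaves. Counting the edges of $G[X\cup L^+]$ gives $2d|L^+|\le d(|X|+|L^+|)$, so $|L^+|\le|X|$.

The set $L^-$ is independent, and its vertices have degree at most $2d+c$. By Lemma~\ref{lem:torso}, the torso $T$ of $G$ on $V(G)\setminus L^-$ is an $O(d)$-degenerate graph in $\G_h$, and $\tw(G)\le\max\{\tw(T),2d+c\}$.

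Every new edge of $T-(X\cup L^+)$ joins two ancestors of one leaf of $D$. Hence $D$ without its leaves is a treedepth decomposition of $T-(X\cup L^+)$, of depth at most $c-1$. Apply the induction hypothesis to $T$ with the modulator $X\cup L^+$, which has size at most $2|X|$.
\end{proof}

\begin{corollary}\label{cor:tw}
Let $(G,X)$ be an instance of either problem with $G\in\G_h$, and let $t\ge1$. If $\Delta(G[X])\le t$ and every probe has at most $t$ neighbors in $X$, then $\tw(G)=O(\sqrt{t|X|}+t)$.
\end{corollary}

\begin{proof}
For paths, each component of $G-X$ is a probe. Apply Lemma~\ref{lem:torso} with $Y=X$, and then apply~\eqref{eq:sep} to the torso.

For treedepth, $G$ is $(t+c)$-degenerate. Indeed, in a subgraph meeting $G-X$, a deepest vertex of the decomposition has degree at most $t+c$, and any other subgraph lies in $G[X]$. Apply Lemma~\ref{lem:td}.
\end{proof}

\subsection{Running time analysis}

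\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $h=|V(H)|$, all graphs met by the algorithm belong to $\G_h$.

In Step~1 there are at most $x$ traces, so the list has size $2^{O((x/s)\log^2x)}$. In each resulting graph, the remaining vertices of $X$ induce a graph of maximum degree at most $s$.

By Lemmas~\ref{lem:vc} and~\ref{lem:all}, each call in Step~2 therefore has $\ln N=O(s\log x)$. Since $t=s^2$, its list again has size $2^{O((x/s)\log^2x)}$.

By Lemma~\ref{lem:branch}(ii), each graph in Step~3 satisfies the hypotheses of Corollary~\ref{cor:tw}, so it has treewidth $O(s\sqrt x+s^2)$.

Both $(x/s)\log^2x$ and $s\sqrt x+s^2$ are $O(x^{3/4}\log x)$, which proves the theorem.
\end{proof}

\section{Proving that torsos are sparse and that compliant classes exclude an induced minor}\label{sec:graph}

\subsection{Torsos}\label{sec:torso}

\begin{proof}[Proof of Lemma~\ref{lem:torso}]
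\emph{Treewidth.} Take an optimal tree decomposition of $T$. For each component $C$ of $G-Y$, the clique $N(C)$ lies in some bag. Attach to that bag an optimal decomposition of $C$, with $N(C)$ added to all its bags.

\smallskip
\emph{Membership in $\G_h$.} Suppose that $(B_a)$ is a model of $K_h^\bullet$ in $T$. Let $B_a^+$ be the union of $B_a$ and all components of $G-Y$ adjacent to it. By the definition of $T$, each $B_a^+$ is connected in $G$. Moreover, $B_a^+\cup B_b^+$ is connected if $a$ and $b$ are adjacent, and $B_a^+$ and $B_b^+$ are anticomplete if they are not.

For each subdivision vertex $e$, with neighbors $a$ and $b$, replace $B_e^+$ by the interior of a shortest path from $B_a^+$ to $B_b^+$ in $G[B_a^+\cup B_e^+\cup B_b^+]$. This interior is a nonempty subset of $B_e^+$, disjoint from $B_a^+$ and $B_b^+$ and adjacent to both. We obtain a model of $K_h^\bullet$ in $G$, a contradiction.

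\smallskip
\emph{Degeneracy.} Fix $W\subseteq Y$, and let $m$ be the number of edges of $T[W]$ that are not edges of $G$. Since $G[W]$ has at most $d|W|$ edges, it suffices to prove $m=O(d|W|)$. For each such new edge $uv$, fix a component $C_{uv}$ of $G-Y$ adjacent to $u$ and $v$. Orient $G[Y]$ with outdegrees at most $d$, and write $N^+$ for out-neighborhoods.

Let $S$ contain each vertex of $W$ independently with probability $q=1/(6d)$. Say that a new edge $uv$ \emph{survives} if
\[
S\cap\bigl(N(C_{uv})\cup N^+(u)\cup N^+(v)\bigr)=\{u,v\}.
\]
This has probability at least $q^2(1-q)^{3d}\ge q^2/2$. Let $F$ be the graph formed by the surviving edges and their ends.

No vertex of $F$ has an out-neighbor in $S$, so $V(F)$ is independent in $G$. For $uv\in E(F)$, the neighbors of $C_{uv}$ in $V(F)$ are exactly $u$ and $v$, so these components are distinct. Together with the vertices of $F$, they form a model of $F^\bullet$ in $G$. Hence $F$ has no $K_h$ minor, and $|E(F)|\le\mu|S|$ by (K2). Taking expectations gives $mq^2/2\le\mu q|W|$, that is, $m\le12\mu d|W|$.
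\end{proof}

\subsection{Compliant classes exclude an induced minor}
Cubic expanders with simplified branch sets are used in a related way by Munaro~\cite{Munaro}.

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
Let $F$ be a cubic graph on $m$ vertices with $\tw(F)=\Omega(m)$, as in (K5). Suppose that some graph $G$ of the class contains a model $(B_a)$ of $F^\bullet$. We simplify the model in two steps.

First, for each edge $e=uv$ of $F$ in turn, take a shortest path from $B_u$ to $B_v$ through $B_e$. Let $w_e$ be its last inner vertex. Move its other inner vertices to $B_u$, and replace $B_e$ by $\{w_e\}$. The result is still a model.

Second, let $v\in V(F)$ have incident edges $e,f,g$. In $G[B_v]$, take an induced path $P$ from a neighbor of $w_e$ to a neighbor of $w_f$, and a shortest path $Q$ from a neighbor of $w_g$ to $P$. Replace $B_v$ by $V(P)\cup V(Q)$. Only the last vertex of $Q-V(P)$, if there is one, has neighbors on $P$, and deleting it leaves a disjoint union of paths. Thus $\tw(G[B_v])\le2$.

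Let $G'$ be the subgraph induced by the new model, and let $X=\{w_e:e\in E(F)\}$. The class is hereditary, so it contains $G'$. The set $X$ is independent and has size $3m/2$. The components of $G'-X$ are the sets $B_v$, each with three neighbors. For large $m$ we may apply~\eqref{eq:mbt} with $\Delta=3$, which gives $\tw(G')=O(1+m^{1-\eps_\Delta})$. But $F$ is a minor of $G'$, so $\tw(G')=\Omega(m)$. For $m$ large enough this is a contradiction, and the class excludes $F^\bullet$.
\end{proof}

\subsection{Recovering the original running times}

\begin{proof}[Proof of Theorem~\ref{thm:BBG}]
String graphs lie in $\G_5$, and every compliant class lies in some $\G_h$ by Proposition~\ref{prop:classes}. So Theorem~\ref{thm:main} gives (a), (b) and (c) with $\eps^\star=1/4$.

This is at least as good as every bound of~\cite{BBG}, except when the value in~\eqref{eq:star} exceeds $1/4$. To cover that case too, let $\eps^\star$ be given by~\eqref{eq:star}, and note that
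\[
\eps^\star\le\frac{\eps_r}{1+\eps_r},\qquad \eps^\star\le\frac{1-\eps_E}{1+\eps_E},\qquad \eps^\star\le\frac{\eps_\Delta}{1+\eps_\Delta}\le\frac12.
\]
Pairwise anticomplete subpaths are the components outside $X$ of an induced subgraph of $G$. In a PATH-Mod compliant class they therefore have $x^{O(1)}$ traces, and by Lemma~\ref{lem:all} so do all subpaths. Apply Lemma~\ref{lem:branch} just once, to the subpaths together with the singletons of $X$, with $t=\lceil x^{\eps^\star}\log x\rceil$. The list has size $2^{O(x^{1-\eps^\star}\log x)}$. By (K4), it suffices to show that each graph $G'$ in it has treewidth $O(x^{1-\eps^\star}\log x)$. Let $X'=X\cap V(G')$.
\begin{itemize}
\item If $t\le|X'|^{\eps_r}$, then~\eqref{eq:mbt} gives $\tw(G')=O((tx)^{\eps_E}+x^{1-\eps_\Delta}t^{\eps_\Delta})$. The second and third inequalities above give the required bound.
\item Otherwise $|X'|<t^{1/\eps_r}$, and Corollary~\ref{cor:tw} gives $\tw(G')=O(t+t^{(1+1/\eps_r)/2})$. If $\eps_r\ge1$, this is $O(t)=O(x^{1/2}\log x)$, which suffices. If $\eps_r<1$, the first inequality shows that it is $x^{1/2}\log^{O(1)}x$ and that $\eps^\star<1/2$, which again suffices.\qedhere
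\end{itemize}
\end{proof}

\section{Conclusion and open problems}

\paragraph{Consequences.}
The algorithm only takes or discards vertices and runs dynamic programming, so it also solves the weighted problem. Moreover, Lemma~\ref{lem:torso} and~\eqref{eq:sep} show that $\G_h$ has modulator-bounded treewidth with constants $(1,\frac12,\frac12)$. By Proposition~\ref{prop:classes}, a hereditary class thus has modulator-bounded treewidth if and only if it excludes an induced minor.

\paragraph{Open cases.}
When the probes have $x^{O(1)}$ traces, one call to Lemma~\ref{lem:branch} with $t=\lceil x^{1/3}\log x\rceil$ gives time $2^{O(x^{2/3}\log x)}n^{O(1)}$. This matches the bound of~\cite{KL} for $X=V(G)$. Can the exponent $2/3$ be reached for both problems on all of $\G_h$? The questions of~\cite{BBG} about modulators to forests and to bounded treewidth are not settled here. Since Lemma~\ref{lem:branch} accepts any family of sets, a different choice of probes may help with them.

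\end{document}
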